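\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rep}{\mathfrak{X}}
\newcommand{\KVar}{\mathrm{K}\mathbf{Var}}
\newcommand{\DM}{\mathbf{D}}
\newcommand{\RG}{R\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Br}{Br}

\title[Integral theory of $\SL_2(\CC)$-representation varieties]{Integral motivic theory of\\ parabolic $\SL_2(\CC)$-representation varieties}
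\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every genus and every choice of holonomies, whether the virtual class of a parabolic $\SL_2(\CC)$-representation variety is a polynomial in the Lefschetz class. It is so, with no localization, if the genus is at most one or some holonomy is regular semisimple. In all other cases it is not even a rational function of the Lefschetz class. This includes $\mathrm{Hom}(\pi_1(\Sigma_g),\SL_2(\CC))$ for every $g\geq 2$. We give the term that must be added to Gonz\'alez-Prieto's formula to make it an identity in the Grothendieck ring, and we detect this term by $2$-torsion in integral cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\SL_2(\CC)$, let $\Sigma_g$ be the closed orientable surface of genus $g$, and let $Q=(\lambda_1,\dots,\lambda_n)$ be a possibly empty list of conjugacy classes of $G$, the holonomies at $n$ marked points. The parabolic representation variety is
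$$
\Rep(\Sigma_g,Q)=\Big\{(A_i,B_i,C_j)\in G^{2g}\times\prod_j\lambda_j\ \Big|\ C_1\cdots C_n\prod_{i=1}^g[A_i,B_i]=1\Big\}.
$$
A class of trace different from $\pm2$ is regular semisimple. The remaining classes are $\{\pm1\}$ and the two classes $[J_\pm]$ of Jordan type, of traces $\pm 2$. We study the virtual class of $\Rep(\Sigma_g,Q)$ in the Grothendieck ring $\KVar$ of complex varieties, and we write $q=[\Af^1]$.

The image of this class under the Deligne--Hodge polynomial is well understood. It can be found by counting points, following Hausel and Rodr\'iguez-Villegas \cite{HRV} (see also \cite{BH}), or by the stratifications of \cite{LMN,MM}. The latter approach was organized into a Topological Quantum Field Theory (TQFT) in \cite{GLM}. For a variety $X$, let $e(X)\in\ZZ[q]$ be obtained from its Deligne--Hodge polynomial by keeping the monomials $(uv)^i$ and putting $uv=q$. Suppose that $Q$ has no regular semisimple class. Let $r$ be the number of its classes of Jordan type, and let $\sigma=\pm1$ be the product of the signs of the traces of all its classes. Gonz\'alez-Prieto \cite{GP1} obtained, for $g\geq1$, the polynomial
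\begin{equation}\label{eq:GP}
\begin{split}
e(\Rep(\Sigma_g,Q))={}&q^{2g-1}(q^2-1)^{2g+r-1}+\delta_{r,0}\,q(q^2-1)^{2g-1}\\
&+q^{2g-1}(q^2-1)\big(\kappa(q-1)^{2g+r-2}+(-1)^r\kappa'(q+1)^{2g+r-2}\big),
\end{split}
\end{equation}
where $(\kappa,\kappa')=\frac12(2^{2g}+q-3,\,2^{2g}+q-1)$ if $\sigma=1$ and $(\kappa,\kappa')=(2^{2g-1}-1,\,-2^{2g-1})$ if $\sigma=-1$.

The main theorem of \cite{GP1} states that \eqref{eq:GP} is the virtual class itself. The argument inverts $q$ and $q\pm1$, and in \cite[Section 5.4]{GP1} it reads identities of \cite{MM} between rational monodromy representations as identities between relative virtual classes. Semisimple holonomies were added in \cite{GP2}. Vogel \cite[Chapter 5]{Vo} later redid the computation for closed surfaces, in a quotient of the Grothendieck ring of stacks in which all $\PP^1$-fibrations are multiplicative. In another direction, Mellit \cite{Me} constructed cell decompositions for generic $\mathrm{GL}_n$-character varieties with a regular semisimple holonomy.

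In this paper we settle what happens in $\KVar$ itself. Formula \eqref{eq:GP} is the virtual class in genus one. In every higher genus it needs a correction, for both signs $\sigma$ and all $r\geq0$, and no localization at polynomials in $q$ removes the correction.

Section \ref{sec:weights} recalls the invariant that we use, due to Gillet--Soul\'e \cite{GS} and Ekedahl \cite{Ek}. It is the additive map $\tau:\KVar\to\ZZ[t]$ whose value on a smooth projective variety is
$$
\tau(X)=\sum_i \dim_{\mathbb F_2}\big(H^i(X,\ZZ)[2]\big)\,t^i .
$$
It vanishes on $\ZZ[q]$ and satisfies $\tau(qx)=t^2\tau(x)$.

In Section \ref{sec:tqft} we compute the tubes of the TQFT without inverting anything. A handle can be traded for two crosscaps, and this leads to the smooth affine varieties
$$
W_k^\sigma=\left\{(y,A_1,\dots,A_{k-1})\in\Gm\times \mathrm{GL}_2(\CC)^{k-1}\ \middle|\ \begin{array}{c}\det A_i=-1,\quad \tr A_i\neq0,\\[2pt] A_1^2\cdots A_{k-1}^2=\left(\begin{smallmatrix}0&-1\\1&\ \sigma(y^2+2)\end{smallmatrix}\right)\end{array}\right\},\qquad k\geq2,
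$$
of dimension $3k-5$. The outcome is the following (Theorem \ref{thm:formula}).

\begin{theorem*}
If $Q$ has no regular semisimple class, then in $\KVar$
$$
[\Rep(\Sigma_g,Q)]=e(\Rep(\Sigma_g,Q))+(-q-1)^r\,q(q-1)\sum_{k=3}^{2g}\binom{2g}{k}(q^2+q)^{2g-k}\big([W_k^\sigma]-e(W_k^\sigma)\big).
$$
\end{theorem*}

The main difficulty is to exclude cancellation in this sum. In Section \ref{sec:purity} we prove that the integral motives of $W_k^\sigma$ with and without compact support agree modulo Tate motives. It follows that every $\tau(W_k^\sigma)$ has non-negative coefficients. The idea is modelled on the cleanness of cuspidal character sheaves \cite{Lu}.

It then suffices to find one non-zero term for each sign, which we do in Section \ref{sec:classes}. For $\sigma=-1$ we use an unramified Brauer class on $W_3^-$, in the manner of \cite{AM,CO}. The sign $\sigma=1$, which contains the surfaces without marked points, needs a different argument. There we produce a torsion class of degree six on a compactification of the sevenfold $W_4^+$, using the integral monodromy of a family of rational threefolds. This gives our main result (Theorem \ref{thm:main}).

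\begin{theorem*}
For every $g\geq0$ and every list $Q$ of conjugacy classes, the following are equivalent.
\begin{enumerate}
\item $[\Rep(\Sigma_g,Q)]=e(\Rep(\Sigma_g,Q))$ in $\KVar$.
\item $p(q)[\Rep(\Sigma_g,Q)]\in\ZZ[q]$ for some non-zero polynomial $p$.
\item Either $g\leq1$, or $Q$ contains a regular semisimple class.
\end{enumerate}
When they fail, $\tau(\Rep(\Sigma_g,Q))=(-t^2-1)^r\,t^2(t^2-1)\,\Delta_g^\sigma(t)$, where $\Delta_g^\sigma$ is a non-zero polynomial with non-negative coefficients that depends only on $g$ and $\sigma$.
\end{theorem*}

We also show that $\ZZ/2$ is the only torsion that occurs (Remark \ref{rmk:two}), and we treat non-orientable surfaces (Remark \ref{rmk:nonor}). Two problems remain open. We bound the polynomials $\Delta_g^\sigma$ from below but do not compute them, and we do not address $\SL_n(\CC)$ for $n\geq3$.

\section{Grothendieck rings and integral weights}\label{sec:weights}

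This section collects the general facts that we need. Varieties are reduced, separated and of finite type over $\CC$.

\subsection{Motivic sheaves}

For a variety $S$, let $\DM(S)$ be the category of constructible cdh-motives over $S$ with integer coefficients. By \cite{CD}, these categories have the six operations, localization triangles, homotopy invariance, base change for $f_!$, smooth base change for $f_*$, purity and Verdier duality. Over a point we get Voevodsky's category of geometric motives. We use purity in the following form.
\begin{itemize}
\item[(P)] Let $X\to S$ be smooth, let $i$ be the inclusion of a divisor that is smooth over $S$, and let $j$ be the inclusion of its complement. If $F\in\DM(X)$ is pulled back from $S$, then $i^*j_*j^*F$ is an extension of $i^*F(-1)[-1]$ by $i^*F$.
\end{itemize}

For $f:X\to S$ put $M(X/S)=f_!\ZZ$. The two direct images to a point are written $\RG_c$ and $\RG$. Brackets $\langle\ \rangle$ denote the thick subcategory generated by all Tate twists of the listed objects. An object of $\DM(\mathrm{pt})$ is \emph{Tate} if it lies in $\langle\ZZ\rangle$, and a variety $X$ is Tate if $\RG_c(X)$ is.

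Let $S$ be a smooth curve with smooth completion $\bar S$, and let $F\in\DM(S\times T)$. For $o\in\bar S\setminus S$, let $\partial_oF\in\DM(T)$ be the restriction to $\{o\}\times T$ of the $*$-extension of $F$ to $\bar S\times T$. Localization and base change give the following rules.
\begin{itemize}
\item[(B1)] The cone of $\pr_{T!}F\to\pr_{T*}F$ is $\bigoplus_o\partial_oF$.
\item[(B2)] If a map of curves $S'\to S$ extends to a map that is \'etale at a point $o'$ over $o$, then $\partial_oF=\partial_{o'}(F|_{S'\times T})$.
\item[(B3)] Let $P$ lie in the subcategory generated by the $M(X/T)$ with $X$ smooth and $X\to T$ proper. Then $(f\times\mathrm{id})_*(F'\boxtimes P)=f_*F'\boxtimes P$ for all $f$ and $F'$. In particular $\partial_o(F'\boxtimes P)=\partial_oF'\otimes P$.
\end{itemize}

\subsection{The torsion polynomial}

Chow motives sit in $\DM(\mathrm{pt})$ as the summands of sums of objects $\RG(X)(m)[2m]$, with $X$ smooth and projective. There is an exact weight complex functor from $\DM(\mathrm{pt})$ to the bounded homotopy category of Chow motives, which is the identity on Chow motives \cite[Section 6]{Bo}. It extends the construction of \cite{GS}.

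Let $\Phi$ be an additive functor from Chow motives to abelian groups that kills every $\ZZ(m)[2m]$. Apply $\Phi$ to the weight complex of $F$ and call $h^a(F)$ the $a$-th cohomology group of the result. This is a cohomological functor, and it vanishes on Tate objects. Write $h^a(X)=h^a(\RG_c(X))$. Resolution of singularities gives:
\begin{itemize}
\item[(W1)] $h^a(X)=0$ for $a<0$. Hence $h^0(X')\to h^0(X)$ is injective for $X'\subset X$ open.
\item[(W2)] If $X$ is smooth, then $h^a(\RG(X))=0$ for $a>0$.
\item[(W3)] If $X$ is the complement of a simple normal crossings divisor $\bigcup D_\alpha$ in a smooth projective variety $\bar X$, then $h^0(X)=\ker\big(\Phi(\RG(\bar X))\to\bigoplus\Phi(\RG(D_\alpha))\big)$.
\end{itemize}

Correspondences act on integral cohomology, so we may take $\Phi(\RG(X)(m)[2m])=H^{i+2m}(X,\ZZ)[2]$. We denote the resulting groups by $h^a_i$ and put
$$
\tau_i(X)=\sum_a(-1)^a\dim_{\mathbb F_2}h^a_i(X),\qquad \tau(X)=\sum_i\tau_i(X)t^i .
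$$
This is the invariant of the introduction. Note that $\tau_i(X)=0$ for $i\geq2\dim X$, because $[X]$ is a combination of smooth projective varieties of dimension at most $\dim X$.

\section{The TQFT without localization}\label{sec:tqft}

For varieties $V,V'$ over $G$, let $V*V'$ be $V\times V'$, mapped to $G$ by multiplication. This convolution makes the relative Grothendieck group $\KVar_G$ a ring, and it is commutative on conjugation-equivariant varieties. On such varieties, the tubes of the TQFT of \cite{GP1} act by convolution, up to a factor $[G]$. Thus $\Rep(\Sigma_g,Q)$ is the fibre over $1$ of $\lambda_1*\dots*\lambda_n*L^{*g}$, where $L=G^2$ is mapped to $G$ by the commutator. We write $\delta_{\pm1}$ for the points $\pm1\in G$.

Let $B$ be the group of upper triangular matrices in $G$, let $U$ be its unipotent radical, and let $\ell_0\in\PP^1$ be the line fixed by $B$. Put $\bar B=B/\{\pm1\}$, so that $[\bar B]=q(q-1)$, and
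$$
c(x)=\begin{pmatrix}0&-1\\1&x\end{pmatrix},\qquad J_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{so that}\quad J_0\,c(x)J_0=c(x)^{-1}.
$$
If $p\in G$ does not fix the line spanned by $v$, then its matrix in the basis $(v,pv)$ is $c(\tr p)$. In particular,
\begin{equation}\label{eq:slice}
\Af^1\times\bar B\longrightarrow G\setminus B,\qquad (x,b)\mapsto b\,c(x)\,b^{-1},
\end{equation}
is an isomorphism.

\subsection{The principal submodule}

Let $Z$ be one of $\PP^1$, $\{\ell_0\}$ and $\Af^1=\PP^1\setminus\{\ell_0\}$. For a variety $K$ with a map $\nu:K\to\Gm$, define varieties over $G$ by
$$
I_Z(K)=\{(k,\ell,p)\in K\times Z\times G\mid p\text{ acts on }\ell\text{ by }\nu(k)\},\qquad O_Z=\{(\ell,w)\in Z\times G\mid w\ell\neq\ell\}.
$$
Call $K$ \emph{basic} if it is a point, or if it is $\Gm$ with $\nu(k)=k$ or $\nu(k)=k^2$. The variety $I_Z(\Gm)$ for $\nu(k)=k$ is the complement of $O_Z$ in $Z\times G$. We denote it by $\tilde G_Z$.

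For a variety $S$ with a map $x:S\to\Af^1$, put
$$
G_S=\{(s,X)\in S\times G\mid \tr X=x(s)\},\qquad S^\sharp=\{(s,\mu)\in S\times\Gm\mid\mu+\mu^{-1}=x(s)\}.
$$
The next lemma is a rank one case of the use of the Bruhat decomposition in \cite{Me}.

\begin{lem}\label{lem:bruhat}
As a variety over $G$, $I_Z(K)*G_S$ has an open subset isomorphic to $K\times S\times O_Z$. Its complement is a Zariski locally trivial $\Af^1$-bundle over $I_Z(K\times S^\sharp)$, where $K\times S^\sharp$ maps to $\Gm$ by $\nu(k)\mu$.
\end{lem}

\begin{proof}
Take a point $(k,\ell,p,s,X)$ and put $w=pX$. The elements $p$ that act on $\ell$ by $\nu(k)$ form an affine line. If $w\ell\neq\ell$, then $\tr(p^{-1}w)$ is an affine coordinate on this line, so $p$ is determined by $(k,s,\ell,w)$. If $w\ell=\ell$, then $X$ acts on $\ell$ by some $\mu$ with $(s,\mu)\in S^\sharp$, and $p$ is arbitrary on the line once $(k,s,\mu,\ell,w)$ is given.
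\end{proof}

Our main example is the curve $C=\Gm$ with $x(y)=y^2+2$. Put $Y=G_C$, which is \'etale over $G$. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:Y}
Y\cong\{A\in\mathrm{GL}_2(\CC)\mid\det A=-1,\ \tr A\neq0\},\qquad (y,X)=(\tr A,A^2),\quad A=(X-1)/y.
\end{equation}
Also $C^\sharp\cong\Gm\setminus\{\pm1\}$, with coordinate $a$, where $y=a-a^{-1}$ and $\mu=a^2$.

The \emph{principal submodule} $\mathbf P\subset\KVar_G$ is the $\ZZ[q]$-span of $[G]$ and of the $[I_Z(K)]$ with $K$ basic. It contains the $[O_Z]$. The fibre of any of its elements over $\pm1$ lies in $\ZZ[q]$.

\begin{lem}\label{lem:stable}
The submodule $\mathbf P$ is stable under right convolution with $Y$ and with every conjugacy class.
\end{lem}

\begin{proof}
Stability under $\delta_{\pm1}$ is clear, so it suffices to treat $G_S$ with $S$ a point or $S=C$. We have $G*G_S\cong G\times G_S$ over $G$, and $G_S=(S\times\bar B)\sqcup(S^\sharp\times\Af^1)$ by \eqref{eq:slice}. For the other generators we use Lemma \ref{lem:bruhat}. If $S$ is a point, then $K\times S^\sharp$ is a disjoint union of basic varieties. If $S=C$, it is the complement of two copies of $K$ in $K\times\Gm$, which maps to $\Gm$ by $\nu(k)a^2$. The latter is basic if $K$ is a point. Otherwise it is isomorphic over $\Gm$ to $K\times\Gm$ mapped by $\nu(k)$.
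\end{proof}

\subsection{Tubes with a marked point}

\begin{prop}\label{prop:marked}
If $Q$ contains a regular semisimple class, then $\lambda_1*\dots*\lambda_n\in\mathbf P$. Otherwise $\lambda_1*\dots*\lambda_n\equiv(-q-1)^r\delta_\sigma$ modulo $\mathbf P$.
\end{prop}

\begin{proof}
A regular semisimple class with eigenvalue $\nu$ is $I_{\PP^1}(\{\nu\})$. We move it to the first position and apply Lemma \ref{lem:stable}. For the classes of Jordan type we have $[J_\pm]=[I_{\PP^1}(\{\pm1\})]-(q+1)\delta_{\pm1}$. The second claim follows from Lemma \ref{lem:stable} by induction on $n$.
\end{proof}

\subsection{The genus tube}

The following identity is a motivic version of the relation between handles and crosscaps in the Frobenius--Schur formula.

\begin{prop}\label{prop:handle}
In $\KVar_G$ we have $[L]=\big([Y]+(q^2+q)\delta_1\big)^{*2}$.
\end{prop}

\begin{proof}
The matrices of determinant $-1$ and trace $0$ square to $1$, and they form a variety of class $q^2+q$. By \eqref{eq:Y}, the right hand side is therefore the class of the pairs $(A_1,A_2)$ of determinant $-1$, mapped to $A_1^2A_2^2$. Putting $X=A_1A_2\in G$, we have $A_1^2A_2^2=A_1XA_1^{-1}X$.

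Stratify $G$ into $G\setminus B$, the non-diagonal part of $B$, and the diagonal torus. On each stratum there is a regular map $X\mapsto J(X)$ with $\det J(X)=-1$ and $J(X)XJ(X)^{-1}=X^{-1}$. On the first take $bJ_0b^{-1}$, with $b$ as in \eqref{eq:slice}. On the second do the same for the opposite Borel subgroup, and on the third take $J_0$. The substitution $A_1=pJ(X)$, with $p\in G$, turns $A_1XA_1^{-1}X$ into the commutator $[p,X^{-1}]$.
\end{proof}

Let $\pi_k:Y^k\to G$ be the product map $X_1\cdots X_k$, which is smooth for $k\geq1$. The variety $W_k^\sigma$ is the pullback of $\pi_{k-1}$ along
$$
\gamma:C\to G,\qquad \gamma(y)=c\big(\sigma(y^2+2)\big).
$$
We split $\pi_k^{-1}(\sigma)$ according to whether $X_1$ lies in $B$. If it does not, we apply \eqref{eq:slice} to $X_2\cdots X_k=\sigma X_1^{-1}$. For $k\geq2$ this gives
\begin{equation}\label{eq:split}
\pi_k^{-1}(\sigma)=\big(W_k^\sigma\times\bar B\big)\ \sqcup\ \big(\text{fibre of }I_{\{\ell_0\}}(C^\sharp)*Y^{*(k-1)}\text{ over }\sigma\big).
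\end{equation}

\begin{thm}\label{thm:formula}
If $Q$ contains a regular semisimple class, then $[\Rep(\Sigma_g,Q)]=e(\Rep(\Sigma_g,Q))$ in $\KVar$. Otherwise
$$
[\Rep(\Sigma_g,Q)]=e(\Rep(\Sigma_g,Q))+(-q-1)^r\,q(q-1)\sum_{k=3}^{2g}\binom{2g}{k}(q^2+q)^{2g-k}\big([W_k^\sigma]-e(W_k^\sigma)\big).
$$
\end{thm}

\begin{proof}
The map $e$ is a $\ZZ[q]$-linear projection of $\KVar$ onto $\ZZ[q]$, so we may compute modulo $\ZZ[q]$. Lemma \ref{lem:stable} and Propositions \ref{prop:marked} and \ref{prop:handle} give the first claim. In the second case they give
$$
[\Rep(\Sigma_g,Q)]\equiv(-q-1)^r\sum_{k=0}^{2g}\binom{2g}{k}(q^2+q)^{2g-k}[\pi_k^{-1}(\sigma)].
$$
For $k\leq1$ the fibre $\pi_k^{-1}(\sigma)$ is finite. For $k\geq2$ its class is congruent to $q(q-1)[W_k^\sigma]$, by \eqref{eq:split} and Lemma \ref{lem:stable}. Finally, $W_2^\sigma$ is the curve $y_1^2+2=\sigma(y^2+2)$ in $\Gm^2$, whose components are rational.
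\end{proof}

\section{Purity modulo Tate motives}\label{sec:purity}

In this section we compare $\RG_c(W_k^\sigma)$ with $\RG(W_k^\sigma)$, one crosscap at a time. In every direction at infinity one of the matrices involved acquires an eigenline, and Lemma \ref{lem:bruhat} then applies.

\subsection{The principal subcategory}

Put
$$
\cK=\langle M(K/\Gm)\rangle\subset\DM(\Gm),\qquad \cP=\langle\ZZ_G,\ M(I_Z(K)/G)\rangle\subset\DM(G),
$$
where $K$ runs over the basic varieties. To generate $\cP$ it is enough to take $Z=\PP^1$ and $Z=\{\ell_0\}$. Then $I_Z(K)$ is smooth, and proper over $G$. So $\cP$ is stable under duality and its objects satisfy (B3).

Let $\alpha,\pr:Y\times G\to G$ send $(y,X,w)$ to $p=wX^{-1}$ and to $w$ respectively. Define
$$
T_!=\pr_!\alpha^*,\qquad T_*=\pr_*\alpha^* .
$$
Then $T_!M(V/G)=M(V*Y/G)$, so the stratifications in the proof of Lemma \ref{lem:stable} show that $T_!\cP\subset\cP$. Since $\alpha$ is smooth, duality gives $T_*\cP\subset\cP$.

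For $j\geq0$ put $f_j=\pi_{j!}\ZZ$ and $f_j'=\pi_{j*}\ZZ$. By base change, $f_{j+1}=T_!f_j$ and $f'_{j+1}=T_*f'_j$. Let $\bar f_j=c^*f_j\in\DM(\Af^1)$. Let $H_j=M(\pi_j^{-1}(B)/\Gm)$, where $B$ maps to $\Gm$ by the eigenvalue on $\ell_0$.

Since $\pi_j$ is $\mathrm{PGL}_2$-equivariant, the pullbacks of $f_j$ along two maps to $G$ are isomorphic whenever the maps are conjugate by a morphism to $\mathrm{PGL}_2$. We use this freely. For example, $f_j\cong\tr^*\bar f_j$ on the complement of any Borel subgroup.

\begin{lem}\label{lem:HC}
\begin{enumerate}
\item $H_j\in\cK$.
\item The pullback $K_j$ of $\bar f_j$ to $\Gm\setminus\{\pm1\}$ under $\nu\mapsto\nu+\nu^{-1}$ is the restriction of $H_j(1)[2]$.
\item The objects $\RG_c(\Af^1,\bar f_j)$, $\partial_\infty K_j$ and $\RG(\Af^1,\bar f_j)$ are Tate.
\end{enumerate}
\end{lem}

\begin{proof}
As $U=I_{\{\ell_0\}}(\{1\})$, the object $P=M(U*Y^{*j}/G)$ lies in $\cP$. The generators of $\cP$ have Tate stalks, and their restrictions to the diagonal torus lie in $\cK$. The fibre of $U*Y^{*j}$ over $w$ is $\pi_j^{-1}(Uw)$. So the restriction of $P$ to the torus is $H_j$, which proves (1). For $w\notin B$ the trace is a coordinate on $Uw$, so the stalk of $P$ at $w$ is $\RG_c(\Af^1,\bar f_j)$, which is therefore Tate.

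For $\nu\neq\pm1$, conjugation by $U$ is simply transitive on the elements of $B$ with eigenvalue $\nu$ on $\ell_0$. Moreover $\mathrm{diag}(\nu,\nu^{-1})$ is conjugate to $c(\nu+\nu^{-1})$, regularly in $\nu$. This gives (2). The functor $\partial_\infty$ takes the generators of $\cK$ to Tate objects, and $\partial_\infty\bar f_j=\partial_\infty K_j$ by (B2). Now (B1) completes (3).
\end{proof}

\subsection{The crosscap tube at infinity}

\begin{prop}\label{prop:clean}
The cone of $T_!f_j\to T_*f_j$ lies in $\cP$.
\end{prop}

\begin{proof}
Factor $\pr$ as
$$
Y\times G\xrightarrow{\ \rho\ }\Af^1\times C\times G\xrightarrow{\ \phi\ }C\times G\xrightarrow{\ \psi\ }G,\qquad\rho(y,X,w)=(\tr(wX^{-1}),y,w),
$$
where $\phi$ and $\psi$ are the projections. Put $F=\alpha^*f_j$. We show that each of the maps
$$
\psi_!\phi_!\rho_!F\to\psi_*\phi_!\rho_!F\to\psi_*\phi_*\rho_!F\to\psi_*\phi_*\rho_*F
$$
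has its cone in $\cP$.

\smallskip
\emph{First map.} Let $C'=\{a\in\Gm\mid a^4\neq1\}$, mapped to $C$ by $y=a-a^{-1}$. This map is \'etale at $a=1$ and $a=\infty$, which lie over $y=0$ and $y=\infty$. By (B1) and (B2), the cone is $\partial_1F'\oplus\partial_\infty F'$, where $F'$ is the pullback of $\phi_!\rho_!F$ to $C'\times G$. Over $C'$ the matrix $X$ has a unique eigenline $\ell$ with eigenvalue $a^2$. For fixed $(a,\ell,w)$, it runs over an affine line.

On the stratum $w\ell\neq\ell$, the matrix $p=wX^{-1}$ does not fix $\ell$, and $\tr p$ is a coordinate on this affine line. So the stratum contributes $\RG_c(\Af^1,\bar f_j)\otimes\big(\ZZ_{C'}\boxtimes M(O_{\PP^1}/G)\big)$ to $F'$. Its boundary terms lie in $\cP$ by (B3) and Lemma \ref{lem:HC}.

On the stratum $w\ell=\ell$, let $\chi:\tilde G_Z\to\Gm$ be the eigenvalue of $w$ on $\ell$. Then $p$ runs over all elements that act on $\ell$ by $\chi a^{-2}$. For $Z=\{\ell_0\}$ and $Z=\Af^1$ we can move $\ell\in Z$ to $\ell_0$ regularly. So the part with $\ell\in Z$ contributes the $!$-direct image of $(\chi a^{-2})^*H_j$ under $C'\times\tilde G_Z\to C'\times G$. Since $H_j\in\cK$, we may replace $H_j$ by $M(K/\Gm)$ with $K$ basic. We may then take $Z=\PP^1$ or $\{\ell_0\}$, so that $\tilde G_Z\to G$ is proper.

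If $K=\Gm$, the factor $a^{-2}$ is absorbed by a translation of $K$. We obtain $\ZZ_{C'}\boxtimes M(I_Z(K)/G)$, and (B3) applies. If $K=\{\nu\}$, we obtain the constant sheaf on the hypersurface $\chi=\nu a^2$. Its closure in $\PP^1\times\tilde G_Z$ is smooth, misses $a=\infty$, and meets $a=1$ transversally in $I_Z(\{\nu\})$. By (P), both boundary terms lie in $\cP$.

\smallskip
\emph{Second map.} The cone is $\psi_*\partial_\infty(\rho_!F)$. By (B2) we may pull back along $\tr p=\nu+\nu^{-1}$, with $\nu\neq\pm1$, and take the boundary term at $\nu=\infty$. Let now $\ell$ be the eigenline of $p$ with eigenvalue $\nu$.

If $w$ acts on $\ell$ by a scalar $\chi$, then $\nu^2-\chi(y^2+2)\nu+\chi^2=0$. Hence $\nu$ is integral over the coordinate ring of $C\times G$ on this stratum. The closure of its image misses $\nu=\infty$, so it contributes nothing.

If $w\ell\neq\ell$, then $p$ is determined by $(\nu,y,\ell,w)$, by Lemma \ref{lem:bruhat}. For $\ell$ in $Z=\{\ell_0\}$ or $Z=\Af^1$, we can diagonalize $p$ regularly. So this part contributes $K_j\boxtimes\ZZ_C\boxtimes M(O_Z/G)$. By (B3), the functor $\psi_*\partial_\infty$ takes it to $\partial_\infty K_j\otimes\RG(C)\otimes M(O_Z/G)$, which lies in $\cP$.

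\smallskip
\emph{Third map.} Write $X^\dagger$ for the adjugate of a matrix $X$. We compactify $\rho$ by the subscheme $\mathcal R\subset\Af^1\times C\times G\times\PP^4$ of points $(x,y,w,[X:h])$ such that
$$
\det X=h^2,\qquad \tr X=(y^2+2)h,\qquad \tr(wX^\dagger)=xh .
$$
The locus $h\neq0$ is $Y\times G$. Where $h=0$, the matrix $X$ is nilpotent with some kernel $\ell$, and the last equation says that $w\ell=\ell$. So the boundary is $\Af^1\times C\times\tilde G_{\PP^1}$. Along it, $\det X$ and $\tr X$ have independent differentials in $X$, and $\tr(wX^\dagger)$ has non-zero differential in $w$. Thus, near the boundary, both $\mathcal R$ and the divisor $h=0$ are smooth over $\Af^1$.

On the boundary, $wX^\dagger$ is a non-zero multiple of $X$. So the open set where $wX^\dagger$ is not upper triangular contains the boundary points with $\ell\neq\ell_0$. The open set where it is not lower triangular contains those with $\ell=\ell_0$. On the part $h\neq0$ of either set, $p=wX^\dagger/h$ avoids a fixed Borel subgroup, so $F$ is the pullback of $\bar f_j$ by $x$. By (P) and localization, the cone of $\rho_!F\to\rho_*F$ lies in
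$$
\big\langle\,\bar f_j\boxtimes\ZZ_C\boxtimes M(\tilde G_Z/G)\ :\ Z=\{\ell_0\},\ \Af^1\,\big\rangle.
$$
By (B3), $\psi_*\phi_*$ takes these generators to $\RG(\Af^1,\bar f_j)\otimes\RG(C)\otimes M(\tilde G_Z/G)$. This lies in $\cP$ by Lemma \ref{lem:HC}.
\end{proof}

\subsection{Closing the surface}

\begin{thm}\label{thm:purity}
For $k\geq2$ there is a morphism $\RG_c(W_k^\sigma)\to\RG(W_k^\sigma)$ whose cone is Tate. Consequently $h^a(W_k^\sigma)=0$ for $a\neq0$, and
$$
\tau_i(W_k^\sigma)=\dim h^0_i(W_k^\sigma)\geq0\qquad\text{for all }i.
$$
\end{thm}

\begin{proof}
We have $f_0=f_0'$. By induction, the composites $T_!f_j\to T_*f_j\to T_*f'_j$ give morphisms $f_j\to f_j'$. Their cones lie in $\cP$, by Proposition \ref{prop:clean} and because $T_*\cP\subset\cP$. Take $j=k-1$ and consider
$$
\RG_c(W_k^\sigma)=\RG_c(C,\gamma^*f_j)\to\RG(C,\gamma^*f_j)\to\RG(C,\gamma^*f'_j)=\RG(W_k^\sigma).
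$$
The last equality is smooth base change. Indeed, by \eqref{eq:slice}, over $G\setminus B$ the map $\pi_j$ is the product with $\bar B$ of its restriction over $c(\Af^1)$, and $C$ is \'etale over $c(\Af^1)$.

The pullback of $\gamma^*f_j$ to $C'$ is $(\sigma a^2)^*K_j$. The pullback of a generator of $\cK$ under $a\mapsto\sigma a^2$ is constant or has finite support. By Lemma \ref{lem:HC}, (B1) and (B2), the first arrow has a Tate cone.

For the second arrow we check that $\RG(C,\gamma^*P)$ is Tate for the generators $P$ of $\cP$. This is clear for $\ZZ_G$. It is also clear for $Z=\{\ell_0\}$, because $\gamma$ misses $B$. The pullback of $\tilde G_{\PP^1}$ along $\gamma$ is $C^\sharp$, with eigenvalue $\sigma a^2$. So the pullback of $I_{\PP^1}(K)$ is finite over $C$, and it is a finite set or a disjoint union of rational curves. This proves the first claim. The others follow from (W1) and (W2).
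\end{proof}

\begin{rmk}\label{rmk:two}
For every $\Phi$, the group $h^0(W_k^\sigma)$ is killed by $2$. Indeed, let $W^\circ$ be the open subset $y^2\neq-4$. Its \'etale double cover $W_k^\sigma\times_CC'$ is Tate by Lemma \ref{lem:HC}, so $h^0(W^\circ)$ is killed by $2$, by transfer. The complement of $W^\circ$ consists of two copies of $N=\pi_{k-1}^{-1}(c(-2\sigma))$. Now $N\times\Gm$ is open in $\pi_{k-1}^{-1}(-\sigma U)$, which is Tate, so $h^0(N\times\Gm)=0$ by (W1). Since $\RG_c(N)(-1)[-2]$ is a summand of $\RG_c(N\times\Gm)$ and $\Phi$ is arbitrary, $h^0(N)=0$. Hence $h^0(W^\circ)\to h^0(W_k^\sigma)$ is onto.

Therefore, if we replace $\dim H^i[2]$ by the length of $H^i[m]$ in the definition of $\tau$, the resulting invariant of $\Rep(\Sigma_g,Q)$ is zero for odd $m$ and equals $\tau(\Rep(\Sigma_g,Q))$ for even $m$.
\end{rmk}

\section{Virtual classes of $\SL_2(\CC)$-representation varieties}\label{sec:classes}

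It remains to find torsion in $W_3^-$ and in $W_4^+$. Both varieties are built from the holed Klein bottle.

\subsection{The holed Klein bottle}

Let $\Theta=\Af^1\setminus\{\pm2\}$, with coordinate $x$, and let $V\to\Theta$ be the pullback of $\pi_2$ along $c$.

\begin{lem}\label{lem:klein}
The variety $V$ is isomorphic over $\Theta$ to the set of $(x,z,u,v,y_1,y_2)\in\Theta\times\Af^3\times\Gm^2$ such that
\begin{equation}\label{eq:conics}
(x+2)u^2-(x-2)v^2-4zu+4=0,\qquad y_1^2+y_2^2+zy_1y_2=x-2 .
\end{equation}
\end{lem}

\begin{proof}
Write $c=c(x)$ and suppose that $A_1^2A_2^2=c$. Put $X=A_1A_2$, $z=\tr X$ and $y_i=\tr A_i$. Then $cX^{-1}=A_1XA_1^{-1}$, so $\tr(cX^{-1})=z$. From $A_i^2=y_iA_i+1$ we get
$$
(c-1)A_2^{-1}=y_1X+y_2 .
$$
Taking determinants gives the second equation of \eqref{eq:conics}.

Conversely, let $X\in G$ satisfy $\tr(cX^{-1})=\tr X=z$, and let $y_1,y_2$ satisfy the second equation. Put $A_2=(y_1X+y_2)^{-1}(c-1)$ and $A_1=XA_2^{-1}$. Both have determinant $-1$. Using $\tr((c-1)X^{-1})=\tr((c^{-1}-1)X)=0$ and $X^2=zX-1$, we find that $\tr A_i=y_i$. Then $A_1^2A_2=y_1X+y_2+A_2^{-1}=cA_2^{-1}$, as required.

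Finally, the two trace conditions express the second row of $X$ in terms of $z$ and the first row. If $u=X_{11}-X_{12}$ and $v=X_{11}+X_{12}$, the condition $\det X=1$ becomes the first equation.
\end{proof}

The equations \eqref{eq:conics} can be rewritten as
$$
(2-zu)^2-(x-2)v^2=(z^2-x-2)u^2,\qquad(2y_1+zy_2)^2-4(x-2)=(z^2-4)y_2^2.
$$
So over $\CC(x,z)$ they define the conics of the quaternion algebras
\begin{equation}\label{eq:symbols}
(x-2,\ z^2-x-2)\qquad\text{and}\qquad(x-2,\ z^2-4).
\end{equation}

\subsection{Three crosscaps}

\begin{prop}\label{prop:three}
$\tau_6(W_3^-)\geq1$.
\end{prop}

\begin{proof}
On $W_3^-$ we have $x+2=\eta^2$, where $\eta=\sqrt{-1}\,y$. By Lemma \ref{lem:klein}, the function field $\mathbb K$ of $W_3^-$ is that of the product of the two conics \eqref{eq:symbols} over $\Bbbk=\CC(\eta,z)$. Put $\xi=(z-2)/(z+2)$ and $\omega=(\eta-2)/(\eta+2)$. Modulo squares we have $\eta^2-4\equiv\omega$, $z^2-4\equiv\xi$ and $z^2-\eta^2\equiv(\xi-\omega)(1-\xi\omega)$. By Amitsur's theorem \cite[Theorem 5.4.1]{GSz}, applied twice, the kernel of $\Br\Bbbk\to\Br\mathbb K$ is generated by
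$$
(\omega,\xi)\qquad\text{and}\qquad\big(\omega,(\xi-\omega)(1-\xi\omega)\big).
$$
Since $(\omega,\omega)=(\omega,-1)=0$, the four symbols
$$
\beta_{ij}=(\omega,\,1-\xi^i\omega^j),\qquad i,j\in\{\pm1\},
$$
form a coset of this kernel. Each has the non-trivial residue $\omega$ along the curve $\xi^i\omega^j=1$. So their common image $\beta\in\Br\mathbb K$ is non-zero.

We claim that $\beta$ has trivial residue at every discrete valuation of $\mathbb K$ over $\CC$. If $\xi$ and $\omega$ are not both units, choose $i,j$ so that $\xi^i\omega^j$ has positive valuation. Then $1-\xi^i\omega^j$ reduces to $1$ and the residue is trivial. If both are units and some $1-\xi^i\omega^j$ is a unit, the residue is again trivial. In the remaining case $\xi\omega$ and $\xi/\omega$ reduce to $1$. Then $\omega$ reduces to $\pm1$, which is a square, and the claim follows.

Let $\bar W$ be a smooth projective model of $\mathbb K$. It is unirational, since both conics split over $\CC(\sqrt\omega,\xi)$. Hence its unramified Brauer group is the torsion of $H^3(\bar W,\ZZ)$ \cite{AM,CO}. By Poincar\'e duality in dimension four, $H^6(\bar W,\ZZ)[2]\neq0$. Finally $\tau_6(W_3^-)=\tau_6(\bar W)$, because $\tau_6$ vanishes on varieties of dimension at most three.
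\end{proof}

\subsection{Four crosscaps}

We first compactify $V$ over $\Theta$. Let $D$ and $E$ be the \'etale double covers of $\Theta$ given by $\sqrt{x-2}$ and $\sqrt{x^2-4}$, and let $R=D\times_\Theta E$. All three are rational curves: $E$ is parametrized by $x=\nu+\nu^{-1}$, and $R$ by $x=a^2+a^{-2}$.

Consider the family of smooth quadrics $(x+2)u^2-(x-2)v^2-4zu+4h^2=0$ in $\PP^3$. Their two rulings form the cover $D$. The two base points of the pencil $[z:h]$ form the cover $E$. Blowing them up gives a family of surfaces $S_1$ with a conic fibration over the projective $z$-line, degenerate exactly over $z^2=x+2$.

Next consider the pencil of plane conics $[(x-2)y_0^2-y_1^2-y_2^2:y_1y_2]$. Its four base points form two copies of $D$. Blowing them up gives a family $S_2$ with a conic fibration over the $z$-line, degenerate exactly over $z=\pm2,\infty$.

Let $\bar V=S_1\times_{\PP^1\times\Theta}S_2$, which contains $V$ as an open subset. For $x\in\Theta$ the two sets of degenerate values of $z$ are disjoint, so $\bar V\to\Theta$ is smooth and projective. Each fibre $\bar V_x$ is a $\PP^1$-bundle over $S_{2,x}$ blown up along two smooth conics. Thus its cohomology is torsion-free and concentrated in even degrees.

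\begin{lem}\label{lem:lattice}
Let $n_D\in\ZZ[D]$ and $n_E\in\ZZ[E]$ be the sums of the two sheets, and let
$$
N=(\ZZ[D]\oplus\ZZ[E])/\ZZ(n_D-n_E).
$$
\begin{enumerate}
\item $N$ is a direct summand of the $\pi_1(\Theta)$-module $H^2(\bar V_x,\ZZ)$.
\item The coinvariants of $N\otimes N$ under $\pi_1(\Theta)$ are $\ZZ^3\oplus\ZZ/2$.
\item Its coinvariants under the local monodromy at each of $2,-2,\infty$ are torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $H^2(\bar V_x)$ is $H^2(S_{1,x})\oplus H^2(S_{2,x})$ with the two classes of conic fibres identified. The first summand is $\ZZ[D]\oplus\ZZ[E]$, with fibre class $n_D-n_E$. The second is $\ZZ\oplus\ZZ[D]^2$, with fibre class $(2,-n_D,-n_D)$. This class is the image of $n_D$ under the equivariant map $\varphi$ that sends each sheet $d$ to $(1,-d,-d)$. Replacing $\ZZ[D]$ by the graph of $-\varphi$, we get $H^2(\bar V_x)\cong N\oplus H^2(S_{2,x})$.

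(2) The monodromy has two orbits $d_1,d_2$ on $D\times D$ and two orbits $e_1,e_2$ on $E\times E$. It has one orbit $m$ on $D\times E$ and one orbit $m'$ on $E\times D$. The coinvariants are generated by these six orbits, with relations
$$
d_1+d_2=2m=2m'=e_1+e_2 .
$$
This group is $\ZZ^3\oplus\ZZ/2$, and $m-m'$ has order two.

(3) The local monodromies have order two. At $-2$ and at $\infty$ one of the two covers is unramified, so $N\cong\ZZ\oplus\ZZ[\ZZ/2]$. At $2$ both are ramified, so $N\cong\ZZ^{\mathrm{sgn}}\oplus\ZZ[\ZZ/2]$. In all cases $N\otimes N$ is a permutation module.
\end{proof}

\begin{lem}\label{lem:torsion}
The sevenfold $\cV=\bar V\times_\Theta\bar V$ satisfies $h^0_6(\cV)\neq0$.
\end{lem}

\begin{proof}
Choose a smooth projective compactification $\bar\cV\to\PP^1$ with simple normal crossings boundary. The boundary consists of the fibres over $o=2,-2,\infty$. Let $\Lambda=H^4(\cV_x,\ZZ)$, which has $N\otimes N$ as a direct summand. The smooth fibres have no odd cohomology, so
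$$
H^6_c(\cV,\ZZ)=H^2_c(\Theta,\Lambda)=\Lambda_{\pi_1(\Theta)}.
$$
Let $\zeta\in H^6_c(\cV,\ZZ)$ be the element of order two given by Lemma \ref{lem:lattice}(2). Its image in $H^6(\bar\cV,\ZZ)$ restricts to zero on the boundary. By (W3), it suffices to show that this image is non-zero.

Let $\mathcal N_o\subset\bar\cV$ be the preimage of a small closed disc around $o$, and let $\Lambda_o$ be the coinvariants of the local monodromy. The kernel of $H^6_c(\cV)\to H^6(\bar\cV)$ is the sum of the images of the maps
$$
H^5(\mathcal N_o)\to H^5(\partial\mathcal N_o)=\Lambda_o\to\Lambda_{\pi_1(\Theta)},
$$
where the last arrow is the natural projection up to sign.

By the local invariant cycle theorem \cite[6.2.9]{BBD}, $H^8(\mathcal N_o,\QQ)$ surjects onto the local invariants of $H^8(\cV_x,\QQ)$, which form $H^8(\partial\mathcal N_o,\QQ)$. On the closed $13$-manifold $\partial\mathcal N_o$, two classes that extend to $\mathcal N_o$ pair to zero. By Poincar\'e duality, the image of $H^5(\mathcal N_o)$ in $\Lambda_o$ is therefore torsion. By Lemma \ref{lem:lattice}(3), its component in the coinvariants of $N\otimes N$ vanishes. So $\zeta$ is not in the kernel.
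\end{proof}

\begin{prop}\label{prop:four}
$\tau_6(W_4^+)\geq1$.
\end{prop}

\begin{proof}
Let $V'\subset V$ be the open subset where $X_1=A_1^2\notin B$. Consider the open subset of $\pi_4^{-1}(1)$ where $X_1\notin B$, $X_1X_2\notin B$ and $\tr(X_1X_2)\neq\pm2$. By \eqref{eq:split}, its quotient by $\bar B$ is open in $W_4^+$. Applying \eqref{eq:slice} to $X_1X_2$, and conjugating the last two factors by $J_0$, identifies the same quotient with $V'\times_\Theta V$.

We will show that the complement of $V'\times_\Theta V$ in $\cV$ is Tate. Then $h^0_6(V'\times_\Theta V)=h^0_6(\cV)$ is non-zero, and it injects into $h^0_6(W_4^+)$ by (W1). Theorem \ref{thm:purity} then gives the result.

Let $\cA=\langle\ZZ,M(D/\Theta),M(E/\Theta),M(R/\Theta)\rangle\subset\DM(\Theta)$. It is closed under tensor products, and $\RG_c$ takes it to Tate objects. So it is enough to prove the following two claims.

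\smallskip
\emph{Claim 1: $M((\bar V\setminus V')/\Theta)\in\cA$.} By Lemma \ref{lem:bruhat}, $V\setminus V'\cong C^\sharp\times C\times\Theta$. We stratify $\bar V\setminus V$ by means of the conic fibration $\bar V\to S_2$. Recall that a smooth conic fibration with a section is Zariski locally trivial.
\begin{itemize}
\item Over the torus $y_0y_1y_2\neq0$ we get the points at infinity of the conics, that is, $E\times\Gm^2$.
\item Over $z=\infty$ we get the product of the two lines $y_1y_2=0$ with a smooth conic. This conic has the point $u=v=h=0$.
\item Over the rest of the exceptional curves of $S_2$ we get two copies of $D\times_\Theta S_1$, with the fibre $z=\infty$ removed. Here $M(S_1/\Theta)\in\cA$. Indeed, the part $u\neq0$ of the quadric is an affine plane, the part $u=0$ is a section together with $D\times\Af^1$, and the centre of the blow-up is $E$.
\item The rest of the line $y_0=0$ is $\Gm\times\Theta$, with coordinate $\theta=y_1/y_2$ and $z=-\theta-\theta^{-1}$. Over it the conic fibration has the section $u=v=-\theta$, $h=1$. It degenerates over the curve $x=\theta^2+\theta^{-2}$, which is $R$. There $x-2$ is a square, so both lines of the degenerate conic are defined over $R$.
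\end{itemize}
The motives of all these pieces lie in $\cA$.

\smallskip
\emph{Claim 2: the varieties $V$, $V\times_\Theta D$, $V\times_\Theta E$ and $V\times_\Theta R$ are Tate.} For $E$ and $R$ this follows from Lemma \ref{lem:HC}(1) and (2).

Over $D$, the conic fibration $\bar V\to S_2$ has the section $u=0$, $2h=\sqrt{x-2}\,v$. It degenerates over the locus $z^2=x+2$ of $S_2$, which is a $\PP^1$-bundle over $R$, and both lines are defined there. So $M(\bar V\times_\Theta D/\Theta)\in\cA$, and the stratification above shows that $V\times_\Theta D$ is Tate.

For $V$ itself, by Lemma \ref{lem:HC}(3) it suffices to show that $\pi_2^{-1}(c(\pm2))$ is Tate. We have
$$
\pi_2^{-1}(\pm U)=\pi_2^{-1}(\pm1)\sqcup\big(\Gm\times\pi_2^{-1}(c(\pm2))\big).
$$
The left hand side is Tate by Lemma \ref{lem:HC}(1). So is $\pi_2^{-1}(\pm1)$, by \eqref{eq:split} and because $W_2^\pm$ is a union of rational curves. Tate objects are closed under summands, so the claim follows.
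\end{proof}

\subsection{The virtual class}

\begin{thm}\label{thm:main}
For every $g\geq0$ and every list $Q$ of conjugacy classes of $\SL_2(\CC)$, the following are equivalent.
\begin{enumerate}
\item $[\Rep(\Sigma_g,Q)]=e(\Rep(\Sigma_g,Q))$ in $\KVar$.
\item $p(q)[\Rep(\Sigma_g,Q)]\in\ZZ[q]$ for some non-zero polynomial $p$.
\item Either $g\leq1$, or $Q$ contains a regular semisimple class.
\end{enumerate}
When they fail, $\tau(\Rep(\Sigma_g,Q))=(-t^2-1)^r\,t^2(t^2-1)\,\Delta_g^\sigma(t)$, where $\Delta_g^\sigma$ depends only on $g$ and $\sigma$ and satisfies, coefficient by coefficient,
$$
\Delta_g^+(t)\geq\binom{2g}{4}t^6(t^4+t^2)^{2g-4},\qquad\Delta_g^-(t)\geq\binom{2g}{3}t^6(t^4+t^2)^{2g-3}.
$$
\end{thm}

\begin{proof}
Theorem \ref{thm:formula} shows that (3) implies (1), since the sum there is empty for $g\leq1$. Clearly (1) implies (2). Suppose that (3) fails. Applying $\tau$ to Theorem \ref{thm:formula} gives the stated expression, with
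$$
\Delta_g^\sigma(t)=\sum_{k=3}^{2g}\binom{2g}{k}(t^4+t^2)^{2g-k}\,\tau(W_k^\sigma).
$$
By Theorem \ref{thm:purity}, every term has non-negative coefficients. The lower bounds now follow from Propositions \ref{prop:four} and \ref{prop:three}. Hence, for $p\neq0$,
$$
\tau\big(p(q)[\Rep(\Sigma_g,Q)]\big)=p(t^2)\,\tau(\Rep(\Sigma_g,Q))\neq0 .
$$
As $\tau$ vanishes on $\ZZ[q]$, condition (2) fails.
\end{proof}

\begin{rmk}
The group $\SL_2$ is special, so the character stack has class $[\Rep(\Sigma_g,Q)]/(q^3-q)$ in the Grothendieck ring of stacks \cite{Ek}. This class is therefore a rational function of $q$ exactly when (3) holds. Completing does not help either. Since $\deg\tau(X)<2\dim X$, the map $\tau$ extends to the dimensional completion of $\KVar[q^{-1}]$, where it kills all Laurent series in $q^{-1}$. On the other hand, the Deligne--Hodge polynomials computed in \cite{LMN,MM,GP1} are unaffected, because they depend only on rational cohomology.
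\end{rmk}

\begin{rmk}\label{rmk:nonor}
For the connected sum of $m$ projective planes, the defining relation is $C_1\cdots C_nB_1^2\cdots B_m^2=1$ with $B_i\in G$. Putting $A_i=\sqrt{-1}\,B_i$ shows that Theorem \ref{thm:formula} holds with $2g$ replaced by $m$ and $\sigma$ by $(-1)^m\sigma$. So the class is a polynomial in $q$ if $m\leq2$ or $Q$ contains a regular semisimple class. If $Q$ contains none, the proof of Theorem \ref{thm:main} shows that it is not a rational function of $q$ when $m\geq4$, or when $m=3$ and $\sigma=1$.
\end{rmk}

\end{document}
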